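\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\duo{\mathscr{D}}
\def\cat{\mathscr{C}}
\def\CH{{\it CH}}
\def\Tot{{\rm Tot}}
\def\Hom{{\rm Hom}}
\def\Ho{{\rm Ho}}
\def\Nat{{\it Nat}}
\def\Coend{{\it Coend}}
\def\Tam{{\mathcal T}\!{\it am}}
\def\Ass{\underline{{\mathcal A}ss}}
\def\Sp{{\mathcal S}p_2}
\def\Cat{{\mathcal C}at}
\def\calT{{\mathcal T}}
\def\calH{{\mathcal H}}
\def\ttM{{\mathtt M}}
\def\id{{\it id}}
\def\ot{\otimes}
\def\bt{\boxtimes}
\def\eps{\epsilon}
\def\hm#1#2{\langle #1,#2\rangle}
\DeclareMathOperator*{\colim}{colim}

\title[A criterion for Deligne's conjecture]{An exact criterion for the duoidal Deligne conjecture}
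\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Duoidal categories, center, $2$-operads, condensation, Deligne's conjecture}

\begin{document}

\begin{abstract}
Batanin and Markl proved that a contractible $2$-operad acts on the
$\delta$-center of a monoid, provided that the lattice path operad is
strongly $\delta$-reductive. We replace this infinite family of
conditions by a single one which is necessary and sufficient: the
projection $\delta\bt\delta\to\delta$ from the box product has a
section up to homotopy. It follows that Tamarkin's theorem for
$V$-categories implies Deligne's conjecture in all duoidal
$V$-categories. Over simplicial sets, for every standard system of
simplices, we construct a fibrant monoid whose homotopy center has no
canonical action of a contractible $2$-operad.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

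The Hochschild cochains of an algebra carry a cup product and, by the
solution of Deligne's conjecture, a whole hierarchy of higher
operations. In this paper we show that, for enriched centers over an
arbitrary base category, the cup product already forces the hierarchy.
We also show that the cup product need not exist.

Let us recall the setting. Batanin and Markl \cite{BM1} consider a
monoid $\ttM$ in a monoidal category enriched in a duoidal
$V$-category $\duo$. To each cosimplicial object $\delta$ of $V$ they
attach the $\delta$-center $\CH_\delta(\ttM,\ttM)\in\duo$. Their
duoidal Deligne conjecture, stated in \cite[\S11]{BM1} and proved in
\cite{BM2}, has two parts. First, a $2$-operad
$\Coend_{\Tam_2}(\delta)$ acts on the $\delta$-center. Second, this
operad is contractible if $\delta$ is a standard system of simplices
for which the lattice path operad is \emph{strongly
$\delta$-reductive}. Tamarkin's homotopy $2$-category of dg-categories
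\cite{Ta} is a special case.

Strong reductivity \cite[Definition~3.7]{BB} asks that infinitely many
maps, including maps out of the totalizations that one wants to
compute, be weak equivalences stable under pullback. For spaces and
for chain complexes it is checked by separate calculations
\cite{MS2,BB}. Shoikhet \cite{Sh} has recently extended Tamarkin's
operad to higher dimensions. He proves contractibility over the same
two bases, and points out that other bases must be examined one at a
time. The $\infty$-categorical solution of Deligne's conjecture
\cite[\S5.3]{Lu} does not decide the matter, since it determines the
center only up to weak equivalence.

We settle the question for all $V$ and all standard systems of
simplices. Let $\bt$ be the box product of cosimplicial objects.

\begin{mainthm}
Let $\delta$ be a standard system of simplices in a symmetric monoidal
model category $V$. Then $\Coend_{\Tam_2}(\delta)$ is contractible if
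and only if the first projection $\delta\bt\delta\to\delta$ has a
section up to homotopy. If it has none, then no contractible
$2$-operad acts naturally on the Hochschild $\delta$-objects in all
duoidal $V$-categories so as to lift the duoid structure of the center.
\end{mainthm}

The full statement is Theorem~\ref{main}. It needs neither the
cofibrancy of $\delta$ nor the monoidality of its realization functor.
It also shows that the condition is equivalent to Tamarkin's theorem
for $V$-categories, so this special case of the conjecture implies the
general one. If the standard system has a diagonal, \emph{any}
augmented map $\delta\to\delta\bt\delta$ will do. For chain complexes,
for example, it suffices to write down the Alexander--Whitney map.

The condition is not automatic. In Theorem~\ref{counter} we show that,
over simplicial sets, there is for every standard system a fibrant
monoid whose homotopy center has no product invariant under the
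automorphisms of the monoid. Thus the reductivity hypothesis cannot
simply be omitted. In particular, the $(n+1)$-oidal conjecture from the
introduction of \cite{BM1}, read literally over an arbitrary $V$,
fails for $n=1$.

Several ingredients are borrowed. The box product is due to Batanin,
see \cite{Ba}, and the description of condensation by words to McClure
and Smith \cite{MS2}. Our contraction, which appends a letter to a
word, is modeled on the usual contraction of the surjection operad
\cite{MS1,BF}. The new point is that it can be made cosimplicial, and
so survives totalization without any fibrancy assumption. The
difficulty behind the counterexample is familiar from the work of
Cordier and Porter \cite{CP}, where composing coherent transformations
requires choices.

Some questions remain. We do not treat centers of $n$-oids for
$n\geq2$, and it would be interesting to know whether the same
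condition governs them. Nor do we decide whether, for standard
systems, our condition implies strong reductivity in return.

\section{Condensation of Tamarkin's $2$-operad}

Throughout, $(V,\ot,I)$ is a closed symmetric monoidal model category.
We regard $\Delta$ as the category of nonempty finite linear orders,
with ordinal sum $S+S'$, and write $[i,j]=\{i,\ldots,j\}$ and
$[n]=[0,n]$. For cosimplicial objects we put $Y^n=Y[n]$ and denote by
$\Hom(Y,Y')\in V$ the enriched hom. The constant cosimplicial object
with value $I$ is denoted $I$, the initial one $\emptyset$.

\subsection{$2$-operads and their algebras}
We follow \cite[\S11]{BM1}. A \emph{$2$-tree} $T$ is a monotone map
$t:\{1,\ldots,k\}\to\{1,\ldots,m\}$. We call the elements of its source
\emph{tips} and those of its target \emph{branches}, and put
$U=(1\to1)$. In a duoidal $V$-category $(\duo,\Box_0,\Box_1,e,v)$ one
forms $\Box_T(X_1,\ldots,X_k)$ by taking the $\Box_1$-product over each
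branch and then the $\Box_0$-product of the results. An empty branch
contributes $v$.

All our $2$-operads are $1$-terminal. Such an operad $P$ consists of
objects $P(T)\in V$, a unit $I\to P(U)$, and associative unital
multiplications
\[
P(T_1)\ot\cdots\ot P(T_k)\ot P(S)\longrightarrow P(T),
\]
one for each map of trees $T\to S$ with fibers $T_1,\ldots,T_k$ over the
tips. It is \emph{pruned} if the maps $P(T)\to P(T^{(p)})$ given by
discarding the empty branches are isomorphisms. It is
\emph{contractible} if it comes with a map to the operad $\Ass_2$,
$\Ass_2(T)=I$, whose components are weak equivalences. An
\emph{action} of $P$ on $X\in\duo$ is an operad map with components
$P(T)\to\duo(\Box_T(X,\ldots,X),X)$; here $P$ need not be pruned. The
algebras of $\Ass_2$ are the duoids.

Let $U^-$ and $U^+$ be obtained from $U$ by adding an empty branch on
the left and on the right. If $P$ is pruned, its unit gives maps
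$w^\pm:I\to P(U^\pm)$. They act on an algebra by morphisms
$v\,\Box_0X\to X\leftarrow X\,\Box_0v$, which we call the
\emph{whiskering}.

\subsection{Words}

\begin{definition}
A set $\Phi$ of words in the letters $1,\ldots,k$ is \emph{triangular}
if each of its members has length at least two, alternates between two
letters, and ends with the smaller one. A \emph{$\Phi$-word} is a
finite linear order $S$ with a surjection $S\to\{1,\ldots,k\}$ which has
no member of $\Phi$ as a subsequence. Its fibers are denoted $S_a$.
Morphisms of $\Phi$-words are the monotone maps preserving the letters.
For cosimplicial objects $Y_1,\ldots,Y_k$ and $R\in\Delta$ put
\[
\xi_\Phi(Y_1,\ldots,Y_k)(R)=\colim_{S\to R}\ Y_1(S_1)\ot\cdots\ot Y_k(S_k),
\]
the colimit being over $\Phi$-words with a monotone map to $R$.
\end{definition}

\begin{example}
For $k=0$ we get the object $I$, and for $k=1$ the identity functor.
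For $k=2$ and $\Phi=\{21\}$ we get the \emph{box product}
\[
(Y\bt Y')(R)=\colim_{S+S'\to R}Y(S)\ot Y'(S').
\]
It is a monoidal structure on $V^\Delta$ with unit $I$ \cite[\S2]{MS2}.
There is an evident natural map from $Y\bt Y'$ to the degreewise
product $Y\ot Y'$.
\end{example}

\begin{example}
For a $2$-tree $T$ the set
\[
\Phi(T)=\{ba\mid a<b,\ t(a)=t(b)\}\cup\{aba\mid t(a)<t(b)\}
\]
is triangular. The $\Phi(T)$-words over $[n]$ are the operations of
arity $T$ and output color $n$ in Tamarkin's colored $2$-operad
$\Tam_2$ \cite{Ta}.\footnote{Some references list the branches in the
opposite order. Ours matches \cite{BM1}, where the inner operations of
an operadic composite form the first $\Box_0$-factor.} We write
$\xi_T=\xi_{\Phi(T)}$.
\end{example}

\subsection{The action on Hochschild objects}
Let $\duo$ be a complete duoidal $V$-category. A multiplicative
$1$-operad $A$ in $\duo$ has compositions
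\[
\big(A(k_1)\,\Box_1\cdots\Box_1A(k_n)\big)\,\Box_0A(n)\longrightarrow A(k_1+\cdots+k_n)
\]
and compatible maps $v\to A(n)$, which make it a cosimplicial object
\cite[\S\S4,5]{BM1}. Its Hochschild $\delta$-object is
$\CH_\delta(A)=\Tot_\delta A=\int_nA(n)^{\delta^n}$. The $\delta$-center
of a monoid is the Hochschild $\delta$-object of its endomorphism
operad. The following is the part of the Batanin--Markl theorem that
holds without hypotheses on $\delta$.

\begin{theorem}[{\cite[\S11]{BM1}, \cite[Part~2]{BM2}}]\label{action}
The colored operad $\Tam_2$ acts on every multiplicative $1$-operad
$A$ in $\duo$. This gives maps
\begin{equation}\label{alpha}
\Box_T(\Tot_{Y_1}A,\ldots,\Tot_{Y_k}A)\longrightarrow\Tot_{\xi_T(Y_1,\ldots,Y_k)}A,
\end{equation}
natural in $A$ and $V$-natural in the $Y_a$. Through them the pruned
$2$-operad
\[
\Coend_{\Tam_2}(\delta)(T)=\Hom\big(\delta,\xi_T(\delta,\ldots,\delta)\big)
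\]
acts on $\CH_\delta(A)$. One has $\xi_T(I,\ldots,I)=I$, and for
$\delta=I$ the action is the duoid structure of the center $\CH_I(A)$.
\end{theorem}

The whiskering of this action is induced by operadic composition with
$v\to A(1)$. We call it the \emph{standard whiskering}.

\subsection{Augmentations}
An \emph{augmented} cosimplicial object is one equipped with a map
$\eps:Y\to I$. For two such objects put
\[
\hm Y{Y'}=\Hom(Y,Y')\times_{\Hom(Y,I)}I.
\]
A map $K\to\hm Y{Y'}$ is thus a map $K\to I$ together with a map
$K\ot Y\to Y'$ over $I$. These objects make the augmented cosimplicial
objects into a $V$-category, and $\hm YI=I$. The functors $\xi_\Phi$ and
$\ot$ take augmented objects to augmented objects. They are
$V$-functors for this enrichment, since they commute with $K\ot-$ in
each variable. The augmentations give projections
\[
Y\stackrel{p_1}\longleftarrow Y\bt Y'\stackrel{p_2}\longrightarrow Y'.
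\]

For augmented $\delta$ we obtain a pruned $2$-operad
\[
\calT_\delta(T)=\hm\delta{\xi_T(\delta,\ldots,\delta)}
\]
with maps to $\Ass_2$ and to $\Coend_{\Tam_2}(\delta)$. If $\eps$
identifies $\delta^0$ with $I$, then $\Hom(\delta,I)=I$, because $[0]$
is terminal in $\Delta$. In that case
$\calT_\delta=\Coend_{\Tam_2}(\delta)$.

\begin{definition}
An action on $\CH_\delta(A)$ of a $2$-operad $P$ over $\Ass_2$
\emph{lifts the duoid structure} if $\eps^*:\CH_I(A)\to\CH_\delta(A)$ is
a map of $P$-algebras.
\end{definition}

The action of $\calT_\delta$ lifts the duoid structure, by the
naturality of (\ref{alpha}) with respect to $\eps$.

\section{Convex and idempotent cosimplicial objects}

\subsection{Homotopy classes of cosimplicial maps}
The localization functor $V\to\Ho(V)$ is lax symmetric monoidal. For an
object $Z\to I$ of $V/I$, let $\pi Z$ be the set of its sections in
$\Ho(V)$. Then $\pi$ is a lax symmetric monoidal functor to sets, so
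the sets
\[
[Y,Y']=\pi\hm Y{Y'}
\]
are the hom-sets of a category $\calH$ of augmented cosimplicial
objects. Every $V$-functor and $V$-natural transformation on augmented
objects over $I$ descends to $\calH$. In particular, $(\calH,\bt,I)$ is
a monoidal category whose unit is terminal. Moreover, $\hm--$ defines
a functor $\calH^{op}\times\calH\to\Ho(V)$. Note that $Y$ and $Y'$ are
not replaced by cofibrant or fibrant objects here. A degreewise weak
equivalence need not be invertible in $\calH$.

\begin{definition}
An augmented cosimplicial object $\delta$ is \emph{convex} if
$p_1,p_2:\delta\bt\delta\to\delta$ are equal in $\calH$. It is
\emph{idempotent} if both are invertible in $\calH$. A
\emph{subdivision} of $\delta$ is a class $c\in[\delta,\delta\bt\delta]$
such that $p_1c=\id$.
\end{definition}

By (\ref{alpha}), a subdivision gives $\CH_\delta(A)$ a cup product
with a one-sided unit, up to homotopy. The next lemma is a standard
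argument on idempotents in monoidal categories, compare \cite{BD}.

\begin{lemma}\label{idem}
The object $\delta$ is idempotent if and only if it is convex and has a
subdivision.
\end{lemma}

\begin{proof}
Let $r_i:\delta\bt\delta\bt\delta\to\delta\bt\delta$ apply $\eps$ to the
$i$-th factor. Thus $r_1=p_2\bt\id$, $r_2=p_1\bt\id=\id\bt p_2$ and
$r_3=\id\bt p_1$. If $\delta$ is convex and $c$ is a subdivision, then
\[
cp_1=r_3(c\bt\id)=r_2(c\bt\id)=\id,
\]
so $p_1=p_2$ is invertible. Conversely, let $p_1$ and $p_2$ be
invertible. From $p_1r_2=p_1r_3$ and $p_2r_1=p_2r_2$ we get
$r_1=r_2=r_3$. This map is invertible, so $p_1r_1=p_2r_3$ gives
$p_1=p_2$. The inverse of $p_1$ is a subdivision.
\end{proof}

\subsection{Standard systems of simplices}
A standard system of simplices \cite[Definition~A.6]{BeM} is a Reedy
cofibrant cosimplicial object $\delta$ which has, among others, the
following properties. One has $\delta^0=I$, the resulting augmentation
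$\delta\to I$ is a degreewise weak equivalence, and the realization
$|K|=\int^nK_n\cdot\delta^n$ of simplicial sets is a unit-preserving
lax monoidal functor.

Let $q_1,q_2:\delta\ot\delta\to\delta$ be the projections. A
\emph{diagonal} is a class $d\in[\delta,\delta\ot\delta]$ with
$q_1d=q_2d=\id$. If $V$ is cartesian, there always is one.

\begin{proposition}\label{standard}
Every standard system of simplices $\delta$ is convex. If it has a
diagonal, then every element of $[\delta,\delta\bt\delta]$ is a
subdivision.
\end{proposition}

\begin{proof}
For $i=1,2$ define $h_i:[1]\times[n]\times[n]\to[n]$ by
\[
h_i(0,x_1,x_2)=x_i,\qquad h_i(1,x_1,x_2)=\max(x_1,x_2).
\]
These maps are monotone and natural in $[n]$. The composites
\[
\delta^1\ot\delta^n\ot\delta^n\longrightarrow|\Delta^1\times\Delta^n\times\Delta^n|
\stackrel{h_i}\longrightarrow\delta^n
\]
therefore define maps $\delta^1\to\hm{\delta\ot\delta}\delta$. On one end
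of $\delta^1$ they restrict to $q_1$ and $q_2$, and on the other end
they agree. The two ends $I\to\delta^1$ are equal in $\Ho(V)$, being
sections of a weak equivalence. Hence $q_1=q_2$ in $\calH$. Since $p_i$
is the restriction of $q_i$ along $\delta\bt\delta\to\delta\ot\delta$,
the object $\delta$ is convex.

If $d$ is a diagonal and $u\in[\delta,\delta]$, then
$u=q_2(\id\ot u)d=q_1(\id\ot u)d=\id$. Apply this to $u=p_1c$.
\end{proof}

\begin{example}\label{classical}
Write the topological $n$-simplex as the space of monotone $n$-tuples
in the unit interval. Then $(\delta\bt\delta)^n$ is the space of
monotone $n$-tuples in an interval of length two, and multiplication
by $2$ is a subdivision.

For the normalized chains $\delta=C_*(\Delta^\bullet)$, the complex
$(\delta\bt\delta)^n\subset\delta^n\ot\delta^n$ is spanned by the
$x\ot y$ with $\max x\leq\min y$. The Alexander--Whitney map takes
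values in it, so it is both a diagonal and a subdivision. The
unnormalized chains do not form a standard system, but they are
isomorphic to $\delta$ in $\calH$ and hence idempotent too.

For $V=\Cat$ and $\delta^n$ the chaotic groupoid on $[n]$, the category
$(\delta\bt\delta)^n$ is the chaotic groupoid on the pairs $i\leq j$,
and $i\mapsto(i,i)$ is a subdivision.
\end{example}

\begin{example}\label{cubes}
In spaces, let $\delta^n$ consist of \emph{all} $n$-tuples in the unit
interval, with the same formulas for the cosimplicial operators as
above. Linear interpolation shows that $\delta$ is convex. A point of
$(\delta\bt\delta)^n$ is a tuple of numbers between $0$ and $1$ followed
by a tuple of numbers between $1$ and $2$. A cosimplicial map
$\delta\to\delta\bt\delta$ commutes with codegeneracies, so it acts
coordinatewise. It commutes with cofaces, so it sends $0$ to $0$ and
$1$ to $2$. It would thus send $(1,0)$ to $(2,0)$, which is impossible.
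So $\delta$ has no subdivision, although all objects of $V$ are fibrant.
\end{example}

\section{Contractibility of the condensation}

Let $\Phi$ be a triangular set on $k\geq1$ letters, and let $\Phi'$
consist of its members not containing $k$. Fix augmented objects
$Y_1,\ldots,Y_{k-1}$ and abbreviate
\[
\xi(W)=\xi_\Phi(Y_1,\ldots,Y_{k-1},W),\qquad\xi'=\xi_{\Phi'}(Y_1,\ldots,Y_{k-1}).
\]

\begin{lemma}\label{absorb}
For every augmented $W$ there are augmented cosimplicial maps
\[
\partial:\xi(W)\to\xi',\qquad\iota:\xi'\bt W\to\xi(W),\qquad
\theta:\xi(W)\bt W\to\xi(W\bt W)
\]
such that
\[
\partial\iota=p_1,\qquad\xi(p_1)\theta=p_1,\qquad\xi(p_2)\theta=\iota(\partial\bt\id).
\]
\end{lemma}

\begin{proof}
For a word $S$ put $Y(S)=\bigotimes_{a<k}Y_a(S_a)$. As $\ot$ preserves
colimits,
\[
(\xi(W)\bt W)(R)=\colim_{S+S'\to R}Y(S)\ot W(S_k)\ot W(S'),
\]
where $S$ is a $\Phi$-word and $S'\in\Delta$. Likewise $(\xi'\bt W)(R)$
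is the colimit of the objects $Y(S)\ot W(S')$, where $S$ is a
$\Phi'$-word. Give all elements of $S'$ the letter $k$. No member of
$\Phi$ ends with $k$, so in both cases $S+S'$ is a $\Phi$-word over $R$.
We define the three maps on the terms of the colimits.
\begin{itemize}
\item[(i)] The map $\partial$ applies $\eps$ to $W(S_k)$. It lands in the
term of $\xi'$ indexed by $S\setminus S_k$.
\item[(ii)] The map $\iota$ identifies $Y(S)\ot W(S')$ with the term of
$\xi(W)$ indexed by $S+S'$.
\item[(iii)] The map $\theta$ applies the canonical morphism
\[
W(S_k)\ot W(S')\to(W\bt W)(S_k+S').
\]
It lands in the term of $\xi(W\bt W)$ indexed by $S+S'$.
\end{itemize}
These rules are natural in $S$, $S'$ and $R$, and they respect the
augmentations. The first identity is immediate.

The map $\xi(p_1)\theta$ applies $\eps$ to $W(S')$ and then applies
$W(S_k)\to W(S_k+S')$. The second step is the transition map for the
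morphism of words $S\to S+S'$, so it does not change the map to the
colimit. What remains is $p_1$.

The map $\xi(p_2)\theta$ applies $\eps$ to $W(S_k)$ and then applies
$W(S')\to W(S_k+S')$. The second step is the transition map for
$(S\setminus S_k)+S'\to S+S'$. What remains is $\iota(\partial\bt\id)$.
\end{proof}

\begin{theorem}\label{contractible}
Let $\delta$ be any idempotent cosimplicial object. For every
triangular set $\Phi$, the map
$\hm\delta{\xi_\Phi(\delta,\ldots,\delta)}\to I$ is a weak equivalence.
In particular, $\calT_\delta$ is contractible.
\end{theorem}

\begin{proof}
By Lemma~\ref{idem}, $\delta$ is convex and has a subdivision $c$. For
augmented $Y$ consider the morphism
\[
\kappa_Y:\hm\delta Y\xrightarrow{\,-\bt\delta\,}\hm{\delta\bt\delta}{Y\bt\delta}
\xrightarrow{\ c^*\ }\hm\delta{Y\bt\delta}
\]
of $\Ho(V)$. It is natural in $Y$. Since $p_1:Y\bt\delta\to Y$ is
$V$-natural in $Y$,
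\begin{equation}\label{section}
(p_1)_*\kappa_Y=c^*p_1^*=(p_1c)^*=\id.
\end{equation}

We argue by induction on $k$. For $k=0$ we have $\hm\delta I=I$. For
$k\geq1$ apply Lemma~\ref{absorb} with $Y_a=W=\delta$. We claim that
$\partial_*:\hm\delta{\xi(\delta)}\to\hm\delta{\xi'}$ has the inverse
$\iota_*\kappa_{\xi'}$ in $\Ho(V)$. On one side,
$\partial_*\iota_*\kappa_{\xi'}=(p_1)_*\kappa_{\xi'}=\id$ by
(\ref{section}). On the other side, convexity gives
$\xi(p_1)=\xi(p_2)$ in $\calH$, because $\xi$ is a $V$-functor.
Therefore
\begin{align*}
\iota_*\kappa_{\xi'}\partial_*
&=\big(\iota(\partial\bt\id)\big)_*\kappa_{\xi(\delta)}
=\big(\xi(p_2)\theta\big)_*\kappa_{\xi(\delta)}\\
&=\big(\xi(p_1)\theta\big)_*\kappa_{\xi(\delta)}
=(p_1)_*\kappa_{\xi(\delta)}=\id.
\end{align*}
Thus $\partial_*$ is a morphism of $V$ over $I$ which is invertible in
$\Ho(V)$, that is, a weak equivalence. As $\Phi'$ is triangular, this
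completes the induction.
\end{proof}

The theorem also applies to the colored $m$-operads $\Tam_m$ of
\cite{BB}. Each of their components is cut out of the lattice path
operad by forbidding, for every pair $a<b$, one alternating word of
length at least two which \emph{begins} with $b$. We form their
condensations with $\hm--$, as we did for $\calT_\delta$.

\begin{corollary}
For a convex $\delta$ and any $m\geq1$, the $\delta$-condensation of
$\Tam_m$ is contractible if and only if $\delta$ has a subdivision. In
particular, its contractibility does not depend on $m$.
\end{corollary}

\begin{proof}
Reading the words backwards and reversing the alphabet makes the
forbidden sets triangular. This replaces $\delta$ by its composite with
the order-reversing automorphism of $\Delta$. That automorphism
exchanges the factors of $\bt$, so it preserves idempotence, and
Theorem~\ref{contractible} applies. Conversely, $\hm\delta\delta$ and
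$\hm\delta{\delta\bt\delta}$ occur among the components of the
condensation. If it is contractible, then $[\delta,\delta]$ and
$[\delta,\delta\bt\delta]$ have one element each, and the element of the
latter is a subdivision.
\end{proof}

\section{Box categories and Tamarkin complexes}

In this section we recover a subdivision from an action of an
arbitrary contractible $2$-operad $P$. The objects $P_k=P(k\to1)$ form
a nonsymmetric operad, and each set $\pi P_k$ is a point. Here $\delta$
is any augmented cosimplicial object.

\subsection{Box categories}
By a \emph{box category} we mean a category $B$ with objects $0,1,2$,
enriched in augmented cosimplicial objects with the product $\bt$.
Functors between box categories are to be the identity on objects. The
composition and units of $B$ give maps
\begin{equation}\label{boxcomp}
B_{pq}[i,j]\ot B_{qr}[j,l]\to B_{pr}[i,l],\qquad I\to B_{pp}[i,j].
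\end{equation}
The augmentations form a functor to the box category $B^I$ all of
whose homs are $I$.

We need the following examples, in which $B_{pp}=I$ and the homs not
listed are $\emptyset$:
\begin{align*}
E:&\quad E_{01}=E_{12}=\delta,\quad E_{02}=\delta\bt\delta;\\
B(Y):&\quad B(Y)_{01}=B(Y)_{02}=Y,\quad B(Y)_{12}=B(Y)_{21}=I.
\end{align*}
Their compositions are identities and unit constraints. There are
functors
\begin{equation}\label{three}
E\xrightarrow{(\id,\,\eps,\,p_1)}B(\delta)\xleftarrow{\ B(p_1)\ }B(\delta\bt\delta),
\end{equation}
the first being given by its components at $01$, $12$ and $02$.

A \emph{$P$-composition} on $B$ is a system of maps over $I$
\[
P_k\ot\hm\delta{B_{s_0s_1}}\ot\cdots\ot\hm\delta{B_{s_{k-1}s_k}}
\longrightarrow\hm\delta{B_{s_0s_k}},\qquad k\geq0,
\]
satisfying the associativity and unit axioms of an operad action.

\begin{lemma}\label{necessary}
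If the box categories in {\rm(\ref{three})} have $P$-compositions
preserved by both functors, then $\delta$ has a subdivision.
\end{lemma}

\begin{proof}
Applying $\pi$ to a $P$-composition on $B$ gives an ordinary category
$\Pi B$ with hom-sets $[\delta,B_{pq}]$. In $\Pi B(Y)$ there is exactly
one arrow $p\to q$ for $p,q\in\{1,2\}$. Hence the arrow $1\to2$ is
invertible, and composition with it is a bijection $u_Y$ of
$[\delta,Y]$. Let $c'\in[\delta,\delta\bt\delta]$ be the composite in
$\Pi E$ of the arrows $0\to1\to2$ given by $\id_\delta$. The first
functor gives $p_1c'=u_\delta(\id)$. The second gives
$p_1u_{\delta\bt\delta}(x)=u_\delta(p_1x)$ for all $x$. So
$c=u_{\delta\bt\delta}^{-1}(c')$ satisfies $p_1c=\id$.
\end{proof}

\subsection{The span operad of a box category}\label{span}
Let $\cat_3$ be the category with two objects $x,y$ and three
non-identity arrows $0,1,2:x\to y$. Consider the complete duoidal
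$V$-category $\Sp(\cat_3,V)$ of \cite[\S6]{BM1}. Its objects are
families $X=(X_x,X_y,X_{pq})$ of objects of $V$. Both products are
$\ot$ on the components $X_x$ and $X_y$, while
\begin{align*}
(X\,\Box_0X')_{pq}&=(X_x\ot X'_{pq})\sqcup(X_{pq}\ot X'_y),\\
(X\,\Box_1X')_{pr}&=\textstyle\coprod_qX_{pq}\ot X'_{qr}.
\end{align*}

A box category $B$ defines a multiplicative $1$-operad $A_B$ in it, with
\[
A_B(n)_x=A_B(n)_y=I,\qquad A_B(n)_{pq}=B^n_{pq}.
\]
Operadic composition has two kinds of nontrivial components. If the
inner operations lie over $x$, it is the map
$B^n_{pq}\to B_{pq}^{k_1+\cdots+k_n}$ induced by
$i\mapsto k_1+\cdots+k_i$. If the outer operation lies over $y$, it is
the $n$-fold composition (\ref{boxcomp}). The maps $v\to A_B(n)$ are the
units of $B$. The operad axioms say that the $B_{pq}$ are functors and
that the composition of $B$ is natural, associative and unital. The
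associated cosimplicial structure is the given one, so
\[
\CH_\delta(A_B)_{pq}=\Hom(\delta,B_{pq}).
\]

\begin{proposition}\label{natural}
Suppose that $P$ acts on $\CH_\delta(A)$ for all multiplicative
$1$-operads $A$ in $\Sp(\cat_3,V)$, naturally in $A$ and lifting the
duoid structure. Then $\delta$ has a subdivision.
\end{proposition}

\begin{proof}
The action on $\CH_\delta(A_B)$ gives associative and unital maps
\begin{equation}\label{homcomp}
P_k\ot\Hom(\delta,B_{s_0s_1})\ot\cdots\ot\Hom(\delta,B_{s_{k-1}s_k})
\to\Hom(\delta,B_{s_0s_k}),
\end{equation}
natural in $B$. For $B=B^I$, the lifting condition says that the value
of (\ref{homcomp}) on $\eps,\ldots,\eps$ is the composite
$P_k\to I\stackrel\eps\to\Hom(\delta,I)$. By naturality for $B\to B^I$,
the maps (\ref{homcomp}) induce $P$-compositions on the pullbacks
$\hm\delta{B_{pq}}$. These are natural in $B$, and
Lemma~\ref{necessary} applies.
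\end{proof}

\subsection{Coherent transformations}
For $V$-functors $f,g:C\to D$ let $\Nat_\delta(f,g)$ be the
$\delta$-totalization of the cosimplicial object
\[
[n]\longmapsto\prod_{a_0,\ldots,a_n}V\big(C(a_0,a_1)\ot\cdots\ot C(a_{n-1},a_n),D(fa_0,ga_n)\big).
\]
A functor $F:\cat\to\Cat(V)$ defines a monoid $\ttM(F)$ in a monoidal
$\Sp(\cat,V)$-category \cite[\S\S8--10]{BM1}. Its $\delta$-center, the
\emph{Tamarkin complex} of $F$, is the family of the objects
$\Nat_\delta(Ff,Fg)$ for parallel arrows $f,g$ of $\cat$. The standard
whiskering is the usual composition of transformations with functors.

Let $C$ be the free $V$-category on the poset $[m]$. A map
$K\to\Nat_\delta(f,g)$ is then a family of maps
$z_a:K\ot\delta^n\to D(fa_0,ga_n)$, indexed by the monotone maps
$a:[n]\to[m]$, such that
\begin{equation}\label{coherent}
z_a\circ\delta(\phi)=g(a_{\phi(l)}\leq a_n)\cdot z_{a\phi}\cdot f(a_0\leq a_{\phi(0)})
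\end{equation}
for every $\phi:[l]\to[n]$. The dots denote composition in $D$.

\begin{proposition}\label{tamarkin}
There is a small full subcategory $\cat\subset\Cat(V)$ with the
following property. Suppose that a pruned contractible $2$-operad $P$
acts on the Tamarkin complex of the inclusion, with the standard
whiskering and lifting the duoid structure. Then $\delta$ has a
subdivision.
\end{proposition}

\begin{proof}
For a box category $B$ and $m\geq0$, let $B_m$ be the $V$-category
with objects $(p,i)$, where $p\in\{0,1,2\}$ and $i\in[m]$. Its hom from
$(p,i)$ to $(q,j)$ is $B_{pq}[i,j]$ if $i\leq j$ and initial otherwise,
and its composition is (\ref{boxcomp}). The units give $V$-functors
$f_p^m:[m]\to B_m$ with $i\mapsto(p,i)$. A monotone map
$\psi:[m]\to[m']$ induces $B_\psi:B_m\to B_{m'}$, and
$B_\psi f^m_p=f_p^{m'}\psi$. Let $\cat$ consist of all $[m]$ and all
$B_m$, where $B$ is $B^I$ or one of the categories in (\ref{three}).

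We first claim that $\Hom(\delta,B_{pq})$ is the equalizer of the maps
\begin{equation}\label{equalizer}
\prod_m\Nat_\delta(f^m_p,f^m_q)\rightrightarrows
\prod_{\psi:[m]\to[m']}\Nat_\delta(f^{m'}_p\psi,f^{m'}_q\psi)
\end{equation}
given by whiskering with $\psi$ and with $B_\psi$. Indeed, a map from
$K$ to the equalizer is a family
$z_a:K\ot\delta^n\to B_{pq}[a_0,a_n]$ satisfying (\ref{coherent}) and
$z_{\psi a}=\psi_*z_a$. The last condition says that $z_a=a_*y^n$, where
$y^n=z_{\id_{[n]}}$. Equation (\ref{coherent}) then says exactly that
$y:K\ot\delta\to B_{pq}$ is cosimplicial.

Next, the operations in $P_k$ commute with whiskering. Put $T=(k\to1)$
and let $T^\pm$ be $T$ with an empty branch added on the corresponding
side. There is a map $T^\pm\to U^\pm$ with fiber $T$, and a map
$T^\pm\to T$ with fibers $U^\pm$. Inserting $w^\pm$ gives two maps
$P(T)\to P(T^\pm)$. One whiskers the output of an operation, the other
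whiskers its inputs. By the operad axioms both are sections of the
restriction $P(T^\pm)\to P(T)$. This restriction is invertible because
$P$ is pruned, so the two maps agree.

Consequently the operations pass to the equalizers (\ref{equalizer})
and give maps (\ref{homcomp}). A functor $B\to B'$ acts on the
equalizers by whiskering with the $V$-functors $B_m\to B'_m$, so these
maps are natural in $B$. For $B=B^I$ the element $\eps$ corresponds to
a family of strict natural transformations, to which the lifting
condition applies. We conclude as in Proposition~\ref{natural}.
\end{proof}

\section{The range of validity of Deligne's conjecture}

\subsection{The criterion}

\begin{theorem}\label{main}
Let $\delta$ be a convex augmented cosimplicial object of $V$. The
following conditions are equivalent.
\begin{itemize}
\item[(i)] The object $\delta$ has a subdivision.
\item[(ii)] The $2$-operad $\calT_\delta$ is contractible.
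\item[(iii)] For every complete duoidal $V$-category $\duo$, some
contractible $2$-operad acts on $\CH_\delta(A)$, naturally in the
multiplicative $1$-operad $A$ in $\duo$ and lifting the duoid structure.
\item[(iv)] For every small category $\cat$ and functor
$F:\cat\to\Cat(V)$, some pruned contractible $2$-operad acts on the
Tamarkin complex of $F$, with the standard whiskering and lifting the
duoid structure.
\end{itemize}
This applies to every standard system of simplices, and then
$\calT_\delta=\Coend_{\Tam_2}(\delta)$. For a standard system with a
diagonal, the conditions are also equivalent to:
\begin{itemize}
\item[(v)] The set $[\delta,\delta\bt\delta]$ is nonempty.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{idem} and Theorem~\ref{contractible} show that (i) implies
(ii). The action of $\calT_\delta$ coming from Theorem~\ref{action}
shows that (ii) implies (iii) and (iv). Each of these implies (i), by
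Propositions~\ref{natural} and~\ref{tamarkin}. The statements on
standard systems follow from Proposition~\ref{standard}.
\end{proof}

In particular, under (i) the $\delta$-center of every monoid in a
monoidal $\duo$-category is an algebra of a contractible $2$-operad.
Strong reductivity implies (ii) by \cite{BM2}, so every case of the
Batanin--Markl theorem satisfies our condition. The objects of
Example~\ref{classical} satisfy (i)--(iv), and that of
Example~\ref{cubes} satisfies none of them. Over a cartesian base the
requirements of naturality and lifting can be dropped.

\begin{corollary}
Let $\delta$ be a standard system of simplices in a cartesian monoidal
model category. Conditions {\rm(i)--(v)} hold if and only if the single
object $\CH_\delta(A_E)$ of\/ {\rm\S\ref{span}} admits some action of some
contractible $2$-operad.
\end{corollary}

\begin{proof}
Condition (iii) provides such an action. Conversely, evaluating
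(\ref{homcomp}) for $B=E$ on the pair $\id_\delta,\id_\delta$ gives a map
$P_2\to\Hom(\delta,\delta\bt\delta)$. Since $I$ is terminal and
$P_2\to I$ is a weak equivalence, (v) follows.
\end{proof}

\subsection{Failure over simplicial sets}
The homotopy center of \cite[\S5]{BM1} is the $\delta$-center of a
fibrant replacement of the monoid. One might hope that fibrancy makes
a subdivision unnecessary. It does not.

\begin{theorem}\label{counter}
Let $V$ be the category of simplicial sets, and let $\delta$ be Reedy
cofibrant with all $\delta^n$ weakly contractible.
\begin{itemize}
\item[(a)] There is a functor $F:\cat_3\to\Cat(V)$ with values in
categories enriched in Kan complexes, and an involution of the monoid
$\ttM(F)$, with the following property. For the $\delta$-center $X$ of
$\ttM(F)$, no map $X\,\Box_1X\to X$ commutes with the involution. Hence
no action of a contractible $2$-operad on $X$ is invariant under the
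automorphisms of $\ttM(F)$.
\item[(b)] Even for $\duo=V$, no contractible $2$-operad acts on
$\CH_\delta(A)$ naturally in the multiplicative operad $A$ of Kan
complexes.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G=\mathbb Z/2$. Given a simplicial $G$-set $Z$, attach a copy of
$G\times\Delta^m$ along the equivariant extension of every horn in $Z$,
and repeat this countably many times. The result is a Kan complex $KZ$,
and $Z\to KZ$ is anodyne. The new simplices are permuted freely, so
$(KZ)^G=Z^G$.

(a) By Reedy cofibrancy the two copies of $\delta^0$ in $\delta^1$ are
disjoint. Collapse the copy belonging to $i\in[1]$ to a vertex $j_i$.
We get a connected simplicial set $J$ with $j_0\neq j_1$, on which we
let $G$ act trivially.

Take three points $L_{00},L_{11},L_{22}$ and two copies
$L_{01},L_{12}$ of $KJ$. In $L_{p,p+1}$ identify $j_1$ with $L_{pp}$ and
$j_0$ with $L_{p+1,p+1}$. Put
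\[
L_{02}=K(L_{01}\cup_{L_{11}}L_{12}),\qquad\mbox{so that}\quad L_{02}^G=J\vee J.
\]
Let $D$ be the simplicial category with objects $x_p,y_p$ for
$p=0,1,2$, and
\[
D(x_p,x_q)=D(y_p,y_q)=*,\qquad D(x_p,y_q)=L_{pq}\qquad(p\leq q).
\]
All other homs are empty, and composition is given by the inclusions
among the $L_{pq}$. The point $L_{pp}$ defines a functor
$f_p:[1]\to D$. These three functors constitute $F$. The group $G$ acts
on $D$ and fixes the $f_p$, so it acts on $\ttM(F)$ and on the components
$X_{pq}=\Nat_\delta(f_p,f_q)$ of its $\delta$-center.

Each $X_{p,p+1}$ has a fixed vertex. For surjective $a:[n]\to[1]$ let
$z_a$ be the composite $\delta^n\to\delta^1\to J\subset L_{p,p+1}$. For
constant $a$ the target of $z_a$ is a point. Equation (\ref{coherent})
is clear unless $a$ is surjective and $a\phi$ is constant, say with
value $i$. In that case both sides are the constant map to $j_i$.

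On the other hand, $X_{02}$ has no fixed vertex. By (\ref{coherent}),
the component $z_{\id_{[1]}}$ of such a vertex would induce a map
$J\to J\vee J$ sending $j_0$ to $L_{22}$ and $j_1$ to $L_{00}$. Let
$\ell\geq1$ be the length of a shortest unoriented edge path from $j_0$
to $j_1$. The distance from $L_{22}$ to $L_{00}$ in $J\vee J$ is $2\ell$,
whereas simplicial maps do not increase distances.

So there is no equivariant map $X_{01}\times X_{12}\to X_{02}$. An
invariant action of a contractible operad $P$ would give one for each
vertex of $P_2$.

(b) Let $S^2=\Delta^2/\partial\Delta^2$. For a pointed Kan complex $Z$,
the cosimplicial object $A_Z(n)={\rm Map}_*(S^2_n,Z)$ comes from a
multiplicative operad, naturally in $Z$ \cite{Si,BB}. We have
\[
\CH_\delta(A_Z)={\rm Map}_*(\Sigma,Z),\qquad\Sigma=\delta^2/|\partial\Delta^2|,
\]
and $\Sigma$ is weakly equivalent to $S^2$. Suppose that $P$ acts
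naturally. Vertices of $P_2$ and $P_0$ give a natural product with a
natural homotopy unit. Naturality for $*\to Z$ shows that the unit is
the constant map.

Take $Z=K(\Sigma\vee\Sigma)$. The product of the two inclusions of
$\Sigma$ is fixed by $G$, so it is a map $\mu:\Sigma\to\Sigma\vee\Sigma$.
Both projections $\Sigma\vee\Sigma\to\Sigma$ extend to maps
$Z\to K\Sigma$. Naturality for these maps and the unit property show
that $\mu$ has degree one on each summand.

Among the normalized integral $2$-cycles representing a fixed generator
of $H_2(\Sigma)$, choose one, $z$, whose sum $N\geq1$ of absolute values
of coefficients is least. The cycle $\mu_*z$ is the sum of two cycles
representing this generator, one in each summand. Its norm is therefore
at least $2N$. But simplicial maps do not increase this norm, a
contradiction.
\end{proof}

\begin{remark}
The monoid in (a) is fibrant for the componentwise model structure, so
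for a standard system $\delta$ the object $X$ is its homotopy center.
The theorem concerns actions on this object itself. It does not
exclude actions on weakly equivalent objects.
\end{remark}

\end{document}
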